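\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\2{\mathbb Z_2}
\def\qed{\hfill$\Box$}

\title{Local $3$-colorings of quadrangulations\\ and the intersection form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohar, Simonyi and Tardos \cite{MST} proved that a non-orientable surface has
an odd quadrangulation with a {\em local $3$-coloring} if and only if its genus
is at least five. We give a short proof of this theorem. A local $3$-coloring
sorts the diagonals of the faces into mod $2$ cycles, one for each pair of
colors. If the quadrangulation is odd, then these cycles span at least four
dimensions in a hyperplane of the first homology group, so the genus is at
least five.

The same cycles yield in a few lines the threshold seven found in \cite{MST}
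for colorings with five colors. They also give a negative answer to the
question on genus five that closes that paper.
\end{abstract}

\section{Introduction}

We first fix the terminology. All {\em surfaces} are closed and connected. A
{\em quadrangulation} is a graph without loops, possibly with parallel edges,
embedded in a surface so that each face is an open disk bounded by a closed
walk of length four. Such a walk may repeat vertices or edges, so we picture a
face as a square with four {\em corners}, not necessarily located at distinct
vertices.

Choose a direction for each facial walk. Every edge is then traversed twice. It
is {\em consistent} if the two traversals have opposite directions, and
{\em inconsistent} otherwise. The quadrangulation is {\em odd\/} or {\em even}
according to the number of inconsistent edges. Reversing a facial walk does not
affect this parity. In particular, odd quadrangulations exist only on
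non-orientable surfaces.

A proper vertex-coloring is a {\em local $k$-coloring} if the neighbors of each
vertex carry at most $k-1$ colors. The total number of colors is not
restricted. The least $k$ for which a graph $G$ has such a coloring is its
{\em local chromatic number} $\psi(G)$, introduced by Erd\H os et al.\
\cite{EFHKRS}.

Odd quadrangulations are never $3$-colorable. This is due to Youngs \cite{Y}
for the projective plane, and to Archdeacon et al.\ \cite{AHNNO} and Mohar and
Seymour \cite{MS} in general; see \cite{AS,EM} for recent topological
treatments. Mohar, Simonyi and Tardos discovered that for local colorings the
answer depends on the surface. Our purpose is to give a simpler proof of their
main theorem.

\begin{thm}[\cite{MST}]\label{main}
\begin{description}
\item[(i)] Every odd quadrangulation $G$ of a non-orientable surface of genus
$g\le4$ satisfies $\psi(G)\ge4$.
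\item[(ii)] For each $g\ge5$, some odd quadrangulation of the non-orientable
surface of genus $g$ has a local $3$-coloring with six colors.
\end{description}
\end{thm}

Their companion result for five colors will come with little extra work.

\begin{thm}[\cite{MST}]\label{five}
\begin{description}
\item[(i)] No odd quadrangulation of a non-orientable surface of genus $g\le6$
has a local $3$-coloring with five or fewer colors.
\item[(ii)] For each $g\ge7$, some odd quadrangulation of the non-orientable
surface of genus $g$ has a local $3$-coloring with five colors.
\end{description}
\end{thm}

The only earlier proof of Theorem~\ref{main}(i) that we know of is the original
one. It determines the local structure of a minimal counterexample by surgery,
edge flips and recoloring, and ends with a discharging argument that also uses
the theorem of \cite{AHNNO,MS}. Theorem~\ref{five}(i) is proved in \cite{MST}
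by a separate method, based on Kneser's inequality for the degree of a map
between surfaces. We replace both arguments by a dimension count. The only tool
we take from outside is the mod $2$ intersection form of a surface.

Several ingredients have precedents. Our cycles are dual to the mod $2$
exponent sums of the generators in the group-valued labeling of
\cite[Section~3]{MST}, which is used there to settle genus one and two. Related
systems of labeled curves appear in the work of Crisp and Wiest \cite{CW}.
Kaiser et al.\ \cite{KLNNO} reproved Youngs's theorem by intersecting curves
obtained from a $4$-coloring. Bounding the genus by the rank of a matrix of
intersection numbers is a known technique, see, e.g., Fulek and Kyn\v cl
\cite{FK}. The main new step is to let the intersection form choose an ordering
of the colors in which the parity of the quadrangulation is visibly even.

Section~\ref{sec:diag} contains the proof of Theorem~\ref{main}(i). In
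Section~\ref{sec:const} we prove part (ii) of both theorems. The two basic
examples there are those of \cite{MST}, but we describe them in terms of
$K_{3,3}$ and $K_5$, which allows a single short verification.
Theorem~\ref{five}(i) is proved in Section~\ref{sec:five}, and in
Section~\ref{sec:last} we answer \cite[Question~8.1]{MST}.

\section{Cycles of diagonals}\label{sec:diag}

In this section we prove Theorem~\ref{main}(i). We begin by reading off the
parity of a quadrangulation from a coloring. Given a linear order on the
colors, call a face {\em increasing} if the colors of its four corners, listed
from a suitable corner in a suitable direction, are strictly increasing. The
following count is a form of \cite[Lemma~6.1]{MST}.

\begin{lem}\label{parity}
For any proper coloring of a quadrangulation $G$ and any linear order on the
colors, $G$ is odd if and only if the number of increasing faces is odd.
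\end{lem}

\proof Count the steps of the directed facial walks that lead from a smaller
color to a larger one. An increasing face contributes $1$ or $3$, and every
other face contributes $2$. A consistent edge contributes $1$, and an
inconsistent edge contributes $0$ or $2$. So the number of increasing faces has
the parity of the number of consistent edges. This is also the parity of the
number of inconsistent edges, since there are twice as many edges as faces.
\qed

\bigskip

Let $S$ be the non-orientable surface of genus $g$. We recall the standard
facts on its intersection form (see, e.g., \cite[Chapter~VI]{Br} or \cite{FK}).
The $\2$-vector space $H_1(S,\2)$ has dimension $g$ and carries a symmetric
bilinear form $x\cdot y$. For the classes of two closed curves that meet
transversally, the product is the number of their crossings modulo $2$. The
class $x$ of a simple closed curve has $x\cdot x=1$ exactly when the curve is
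one-sided. The map $x\mapsto x\cdot x$ is thus non-zero, and it is linear
because we work modulo $2$. Hence
$$W=\{x\in H_1(S,\2): x\cdot x=0\}$$
is a subspace of dimension $g-1$.

Let $G$ be a quadrangulation of $S$ with a local $3$-coloring. Draw both
diagonals in every face, so that they cross once. {\em Label\/} each diagonal
with the set of colors of the two corners of its face that it does {\em not\/}
join. As the coloring is proper, the two diagonals of a face have disjoint
labels.

By a {\em pair} we mean a set of two distinct colors, and we write $ij$ for
$\{i,j\}$. For a pair $p$, let $Z_p$ be the graph formed by the diagonals with
label $p$.

\begin{lem}\label{cycles}
All degrees in $Z_p$ are even, so $Z_p$ represents a class $z_p\in H_1(S,\2)$.
These classes have the following properties.
\begin{description}
\item[(a)] For distinct pairs $p$ and $q$, the product $z_p\cdot z_q$ is the
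number modulo $2$ of faces whose diagonals have labels $p$ and $q$.
\item[(b)] For every color $i$ we have $\sum_{p\ni i}z_p=0$.
\item[(c)] If $p\cap q\ne\emptyset$, then $z_p\cdot z_q=0$. In particular,
$z_p\in W$.
\end{description}
\end{lem}

\proof Go around a vertex $v$ and list the colors of the far ends of the edges
at $v$. Two consecutive entries of this cyclic list form the label of the
diagonal that leaves $v$ between the two edges. The list contains at most two
colors. So it changes color an even number of times, and always between the
same two colors. Thus every $Z_p$ has even degree at $v$, and at most one of
them passes through $v$.

It follows that $Z_p$ and $Z_q$ decompose into closed curves, and that for
$p\ne q$ they meet only where a diagonal labeled $p$ crosses a diagonal labeled
$q$. This proves (a).

A diagonal cuts each corner off its face in a triangle. Take the mod $2$ sum of
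these triangles over all corners of color $i$. In the boundary of this sum,
each edge of $G$ with an end of color $i$ occurs twice and cancels. A diagonal
remains if and only if exactly one of the two corners it does not join has
color $i$. So $\sum_{p\ni i}Z_p$ is a boundary, which proves (b).

For $p\ne q$, statement (c) follows from (a), since the two labels in a face
are disjoint. Now take $i\in p$ and multiply (b) by $z_p$. All terms other than
$z_p\cdot z_p$ vanish, so this term vanishes too. \qed

\bigskip

A face is increasing exactly when its diagonals have labels $ik$ and $jl$ for
some colors $i<j<k<l$. Therefore Lemmas~\ref{parity} and \ref{cycles}(a) show
that if $G$ is odd, then
\begin{equation}\label{sum}
\sum_{i<j<k<l}z_{ik}\cdot z_{jl}=1
\end{equation}
holds for {\em every} linear order on the colors. Let $U\subseteq W$ be the
subspace spanned by the classes $z_p$.

\begin{lem}\label{dim}
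If $G$ is odd, then $\dim U\ge4$.
\end{lem}

\proof Suppose that $\dim U\le3$, and let $R$ be the set of vectors in $U$ that
are orthogonal to all of $U$. The form is alternating on $U$, so its rank is
even and $U/R$ has dimension $0$ or $2$. In a plane with a non-degenerate
alternating form over $\2$, two non-zero vectors are orthogonal only if they
are equal. Hence orthogonality is transitive on $U\setminus R$.

Let $H$ be the graph whose vertices are the colors and whose edges are the
pairs $p$ with $z_p\notin R$. By Lemma~\ref{cycles}(c) and transitivity,
$z_p\cdot z_q=0$ whenever $p$ and $q$ are edges in the same component of $H$.

Order the colors so that each component of $H$ is an interval, and consider a
term $z_{ik}\cdot z_{jl}$ of (\ref{sum}). If $ik$ or $jl$ is not an edge of
$H$, then the term is zero. If both are edges, then they lie in the same
component because $i<j<k$, and the term is zero again. This contradicts
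(\ref{sum}). \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{main}(i):}
If an odd quadrangulation of $S$ has a local $3$-coloring, then
$g-1=\dim W\ge\dim U\ge4$. \qed

\section{Constructions}\label{sec:const}

In this section we prove Theorems~\ref{main}(ii) and \ref{five}(ii) together.
Let $K$ be either $K_{3,3}$, with classes $\{1,3,5\}$ and $\{2,4,6\}$, or $K_5$
on $\{1,\ldots,5\}$. In both graphs, if a vertex $i$ is not on an edge $e$,
then exactly two edges at $i$ are disjoint from $e$.

Let $G_K$ be the graph whose vertices are all $(i,e)$ with $e\in E(K)$ and
$i\in V(K)\setminus e$. Join $(i,e)$ to $(j,f)$ if $e$ and $f$ are disjoint,
$i\in f$ and $j\in e$. This graph is $4$-regular. Give $(i,e)$ the color $i$.
Its neighbors then have their colors in $e$, so this is a local $3$-coloring.

We attach a disk to each of the following cycles of $G_K$.
\begin{itemize}
\item For any two disjoint edges $e=ik$ and $f=jl$ of $K$, the $4$-cycle
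$Q_{e,f}$ with vertices $(i,f),(j,e),(k,f),(l,e)$.
\item For any two distinct colors $i$ and $j$, the cycle $B_{ij}$ formed by all
edges of $G_K$ between these two colors.
\end{itemize}
To see that $B_{ij}$ is a cycle, note that its vertices are the $(i,jk)$ with
$k\in N_K(j)\setminus\{i\}$ and the $(j,il)$ with $l\in N_K(i)\setminus\{j\}$,
and that $(i,jk)$ and $(j,il)$ are adjacent exactly when $k\ne l$. If
$K=K_{3,3}$ and $ij\in E(K)$, then $k$ and $l$ range over disjoint sets of size
two, and we get a $4$-cycle. Otherwise they range over the same set of size
three, and we get a $6$-cycle.

Each edge of $G_K$ lies on exactly one cycle of each kind. Consider a vertex
$(i,e)$ with $e=jk$, and let $f$ and $f'$ be the two edges of $K$ at $i$ that
are disjoint from $e$. The edges from $(i,e)$ to $(j,f),(k,f),(k,f'),(j,f')$
are linked cyclically by the disks $Q_{e,f}$, $B_{ik}$, $Q_{e,f'}$, $B_{ij}$.
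So we have built a closed $2$-manifold.

This manifold is connected. Indeed, $B_{ij}$ meets $B_{ik}$ whenever $jk$ is an
edge of the connected graph $K-i$. So for fixed $i$ all the $B_{ij}$ lie in one
component, and this component does not depend on $i$ because $B_{ij}=B_{ji}$.
Counting vertices, edges and the two kinds of disks, we find the Euler
characteristic to be
$$36-72+(18+15)=-3\ \hbox{ for }K_{3,3},\qquad
30-60+(15+10)=-5\ \hbox{ for }K_5.$$

Split each hexagon into two quadrilaterals by a new edge. No vertex gains a new
color in its neighborhood, so we obtain a quadrangulation with a local
$3$-coloring. Its increasing faces are the $Q_{ik,jl}$ with $i<j<k<l$. For
$K_{3,3}$ there are three of them, given by any two of the edges $14$, $25$,
$36$. For $K_5$ there are five, one for each set of four colors. By
Lemma~\ref{parity} both quadrangulations are odd. Hence the two surfaces are
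non-orientable, and their genera are $5$ and $7$, respectively.

To raise the genus, we use the quadrangulation of the projective plane by
$K_{3,4}$ (the antipodal quotient of the rhombic dodecahedron). Take a face of
our example that has only two colors, and color $K_{3,4}$ properly with these
two colors. Remove this face and one face of $K_{3,4}$, and glue the two
boundary $4$-cycles so that the colors match. The genus grows by one, the
coloring is still a local $3$-coloring, and the increasing faces are unchanged.
So the new quadrangulation is odd. It again has faces with only two colors, and
repeating this step proves both theorems. All the graphs obtained are simple.
\qed

\medskip

{\em Remark 1.} The graphs $G_{K_5}$ and $G_{K_{3,3}}$ are the graphs $G_0$ and
$G_1$ of \cite[Section~5]{MST}. The surfaces are also familiar from another
context. They are the discretized configuration spaces of two unlabeled points
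on $K_5$ and $K_{3,3}$, whose labeled versions are known from the work of
Abrams to be closed surfaces, see \cite{AG}. The increasing faces correspond to
the crossings of $K$ when its vertices are placed in order on a circle and its
edges are drawn as chords. \hfill$\Diamond$

\section{Five colors}\label{sec:five}

We return to the notation of Section~\ref{sec:diag}.

\medskip
\noindent{\bf Proof of Theorem~\ref{five}(i):}
Let $G$ be odd, and suppose that its local $3$-coloring takes values in
$\{1,\ldots,5\}$. Let $i,j,k,l,m$ be the five colors in any order. Multiplying
$\sum_{p\ni k}z_p=0$ by $z_{ij}$ and using Lemma~\ref{cycles}(c), we get
$$z_{ij}\cdot z_{kl}=z_{ij}\cdot z_{km}.$$
Consider the Petersen graph, in which the ten pairs are the vertices and
disjoint pairs are adjacent. The equation says that $z_p\cdot z_q$ takes the
same value on any two of its edges with a common end. By connectivity this
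value is the same on all edges, and by (\ref{sum}) it is $1$.

So the six classes $z_p$ with $p\subset\{1,2,3,4\}$ satisfy $z_p\cdot z_q=1$
exactly when $q=\{1,2,3,4\}\setminus p$. Their Gram matrix is a permutation
matrix, so they are linearly independent. They lie in $W$, and hence
$g-1\ge6$. \qed

\section{Concluding remarks}\label{sec:last}

For a quadrangulation $G$ of $S$, the parity of the length of a closed walk
depends only on its homology class, as all facial walks have even length. This
defines the {\em cycle parity map}, a linear map $\phi:H_1(S,\2)\to\2$. It is
observed in \cite[Section~8]{MST} that the odd quadrangulations in genus five
fall into two types. For a suitable choice of five disjoint crosscaps, the
values of $\phi$ on their core curves are $(1,0,0,0,0)$ in type $\Phi^1$ and
$(1,1,1,1,1)$ in type $\Phi^3$. The example given there has type $\Phi^3$, and
\cite[Question~8.1]{MST} asks whether a quadrangulation of type $\Phi^1$ in
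genus five can have a local $3$-coloring. We have not found an answer in the
literature. The equality case of our dimension count shows that it cannot.

\begin{thm}
Let $G$ be an odd quadrangulation of the non-orientable surface of genus five.
If $G$ has a local $3$-coloring, then $\phi(x)=x\cdot x$ for all $x$. In
particular, $G$ is not of type $\Phi^1$.
\end{thm}

\proof Each diagonal is homotopic, with its ends fixed, to a walk of length two
in $G$. Hence $\phi(z_p)=0$ for all $p$, and $\phi$ vanishes on $U$. Since
$\dim W=4$, Lemma~\ref{dim} gives $U=W$. Also $\phi\ne0$, because a bipartite
quadrangulation is even by Lemma~\ref{parity} applied to a $2$-coloring. The
only non-zero linear form vanishing on the hyperplane $W$ is
$x\mapsto x\cdot x$. It takes the value $1$ on the core of every crosscap,
which excludes type $\Phi^1$. \qed

\end{document}
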